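\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the Optimal Error Probability of the Full-Duplex Relay Channel in a Sparse Poisson Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a link assisted by a full-duplex in-band relay in a Poisson field of interferers of density $\lambda$, with Rayleigh fading and path loss exponent $\alpha>2$. Altieri, Rey Vega, Piantanida and Galarza gave upper bounds on the smallest asymptotic error probability of this link and on its slope $\kappa(R)$ at $\lambda=0$. We determine $\kappa(R)$ in closed form, together with the exact order of the next term: for every rate and relay position, the optimal error probability exceeds $\kappa(R)\lambda$ by a positive quantity of order $\lambda^{(2\alpha+2)/(\alpha+2)}$. The slope is that of a transmitter with one antenna at the source and another at the relay, so it does not depend on the source-relay link. Compress-and-forward (CF) attains both the slope and the exponent, while decode-and-forward (DF) has a strictly larger slope wherever the relay is placed. The converse holds for arbitrary codes and is stronger than the cut-set bound. It rests on an inequality showing that a relay which does not know the correlation of the interference cannot serve two different channel states at once.
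\end{abstract}

\section{Introduction}
In a dense deployment of wireless links, reliability is limited by interference more than by thermal noise. A relay and its destination hear the same interferers, so their noises are correlated, both in power and symbol by symbol. The first kind of correlation reduces diversity. The second can be exploited, since what the relay hears tells the destination something about its own noise.

In this paper we ask how small the error probability of a relay-assisted link can be when all coding schemes are allowed. We use the model of Altieri, Rey Vega, Piantanida and Galarza \cite{ARPG}, and work in the high-reliability regime in which the density $\lambda$ of interferers is small.

\subsection{Related work}
The DF and CF schemes are due to Cover and El Gamal \cite{CEG}. For Poisson interference, \cite{ARPG} computes the outage probability (OP) of DF and introduces the slope $\kappa(R)$ of the optimal error probability. With $D$ and $L$ the source-destination and relay-destination distances, $r$ the relay position, $T=2^R-1$ and $C$ as in (\ref{eq:lap}) below, Theorem III.2 of \cite{ARPG} gives
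\begin{equation}
\kappa(R)\le CT^{2/\alpha}\min\left\{D^2,\ \|r\|^2+L^2D^2\,\frac{D^{\alpha-2}-L^{\alpha-2}}{D^\alpha-L^\alpha}\right\}. \label{eq:old}
\end{equation}
Its Theorem III.4 bounds the OP of CF by removing the noise correlation at a cost of one bit. The conference version \cite{ARGP} evaluates a cut-set bound with uncorrelated noises. Half-duplex DF under Poisson interference is analyzed in \cite{TJJ,Crismani}, and noisy network coding \cite{NNC} is studied by simulation in \cite{AP}. We are not aware of earlier work that determines $\kappa(R)$.

For a fixed channel, Cover and Kim \cite{CK} showed that CF meets the cut-set bound when the relay's observation is a function of the input and of the destination's output. This covers perfectly correlated noises, and it is the idea behind our achievability result. Zhou and Yu \cite{ZY} showed that CF is within a constant gap of capacity if the quantizer is matched to the noise correlation. Guo, Draper and Yu \cite{GDY} give scalar schemes for such channels and point out that a dominant interferer makes the correlation nearly perfect. The quadratic decay in $\lambda$ of the OP of a two-antenna receiver, a version of which we use, is known from optimum combining \cite{ACG}. Quantizing relays with limited channel state information (CSI) are studied under slow fading in \cite{SWF,HK,BP}. Bounds below the cut-set bound for a fixed Gaussian channel appear in \cite{WO,EGN}.

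\subsection{Main Contributions}
We prove that
\begin{equation*}
\kappa(R)=CT^{2/\alpha}L^2D^2\,\frac{D^{\alpha-2}-L^{\alpha-2}}{D^\alpha-L^\alpha}.
\end{equation*}
Thus the term $\|r\|^2$ in (\ref{eq:old}) can be deleted, and what remains cannot be improved by any code. The reason is that an outage in a sparse network is typically caused by one interferer, which makes the two noises almost perfectly correlated. A fine quantizer then conveys the relay's observation at almost no cost.

The cut-set bound suggests that the next term is $O(\lambda^2)$. We show that this is false, and that the exact order is $\lambda^{(2\alpha+2)/(\alpha+2)}$. The loss comes from the relay's lack of CSI: it disappears if the relay is told the noise covariance and the total gain towards the destination. The lower bound therefore cannot follow from any bound on the capacity of individual channel states, and we obtain it by comparing two states that the relay cannot distinguish.

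Section \ref{sec:model} describes the model and the achievable rates. Section \ref{sec:outage} states the results, Section \ref{sec:num} evaluates them, and Section \ref{sec:final} concludes. The proofs are in the appendices.

\subsection*{Notation}
We write $\Cf(u)=\log_2(1+u)$, $\beta=2/\alpha\in(0,1)$, $T=2^R-1$ and $x^+=\max\{x,0\}$. The identity matrix is $\Id$, conjugate transposition is $(\cdot)^H$, $h(\cdot)$ is differential entropy in bits, and $|E|$ is the Lebesgue measure of a set $E$. The relation $f\lesssim g$ means $f\le c\,g$. Here, as in $O(\cdot)$ and in the constants $c,c_1,c_2,\dots$, the constant is positive and depends only on $\alpha$, $R$ and the node positions.

\section{General considerations and network model}\label{sec:model}
\subsection{Spatial Model and Preliminaries}
The source is at the origin $o\in\R^2$, the destination at $d=(D,0)$ with $D>0$, and the relay at $r\notin\{o,d\}$. We set $L=\|r-d\|$. The path loss is $l(x,y)=\|x-y\|^{-\alpha}$ with $\alpha>2$, and $l_{sr},l_{sd},l_{rd}$ are its values on the three links. The interferers $\{x_i\}$ form a homogeneous Poisson process of intensity $\lambda$. All fading coefficients are independent $\mathcal{CN}(0,1)$ variables that stay fixed during the transmission. We abbreviate
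\begin{gather*}
a=h_{sr}\sqrt{l_{sr}},\qquad b=h_{sd}\sqrt{l_{sd}},\qquad g=h_{rd}\sqrt{l_{rd}},\qquad V=|b|^2+|g|^2,\\
u_i=h_{x_ir}\sqrt{l(x_i,r)},\qquad w_i=h_{x_id}\sqrt{l(x_i,d)},\qquad v_i=(u_i,w_i)^T.
\end{gather*}
The \emph{state} $\Theta$ consists of the positions of the interferers and all the fading coefficients. As in \cite{ARPG}, the interferers send independent unit-power Gaussian symbols and there is no thermal noise. Given $\Theta$, the channel at time $t$ is
\begin{equation}
Y_{r,t}=aX_{s,t}+Z_{r,t},\qquad Y_{d,t}=bX_{s,t}+gX_{r,t}+Z_{d,t},
\end{equation}
where the vectors $(Z_{r,t},Z_{d,t})^T$ are i.i.d.\ $\mathcal{CN}(0,K)$ with $K=\sum_i v_iv_i^H$. The matrix $K$ is almost surely positive definite. Its diagonal entries are $I_r=\sum_i|u_i|^2$ and $I_d=\sum_i|w_i|^2$, and for $I\in\{I_r,I_d\}$ we have \cite{BB}
\begin{equation}
\Ex\, e^{-sI}=e^{-\lambda Cs^{\beta}},\qquad C=\int_{\R^2}\frac{dx}{1+\|x\|^\alpha}=\pi\Gamma(1+\beta)\Gamma(1-\beta). \label{eq:lap}
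\end{equation}
We describe the noise correlation by
\begin{equation}
\gamma=\frac{\sum_i w_iu_i^*}{I_r},\qquad
\nu=\frac{\det K}{I_r}=\sum_i|w_i-\gamma u_i|^2=\min_{z\in\mathbb C}\sum_i|w_i-zu_i|^2. \label{eq:nu}
\end{equation}
Thus $Z_d=\gamma Z_r+N$, where $N\sim\mathcal{CN}(0,\nu)$ is independent of $Z_r$, and $I_d=|\gamma|^2I_r+\nu$.

The benchmark is the OP that would result if the relay knew the message and sent an independent codeword, namely $P_0(\lambda)=\prob(V<TI_d)$. Define
\begin{equation}
\kappa^*(R)=\int_{\R^2}\frac{dx}{(1+l_{sd}\|x\|^\alpha/T)(1+l_{rd}\|x\|^\alpha/T)}
=CT^{\beta}L^2D^2\,\frac{D^{\alpha-2}-L^{\alpha-2}}{D^\alpha-L^\alpha}. \label{eq:kstar}
\end{equation}
The closed form follows by partial fractions. For $L=D$ it is understood as its limit $(1-\beta)CT^\beta D^2$.

\begin{Lemma}[Interference estimates]\label{lem:prelim}
Let $q=(1+\beta)/2$. For $0<\lambda\le1$, $y>0$ and $I\in\{I_r,I_d\}$,
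\begin{gather}
\prob(I>y)\le 2C\lambda y^{-\beta},\label{eq:tail}\\
\Ex\left[\frac{\det K}{\det(\Id+K)}\right]\le\Ex\left[\left(\frac{\det K}{\det(\Id+K)}\right)^{q}\right]\lesssim\lambda^2,\label{eq:det}\\
P_0(\lambda)=\kappa^*(R)\lambda+O(\lambda^2).\label{eq:P0}
\end{gather}
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{ap:prelim}.
\end{IEEEproof}

\subsection{Problem Statement}
The source has no CSI. The relay knows the source-relay channel, that is, the pair $\sigma=(a,I_r)$. The destination knows $\Theta$. Our schemes use this only through the channel law $(a,b,g,K)$, knowledge of which is also implicit in the CF rate used in \cite{ARPG}.

\begin{definition}[code sequence]\label{def:code}
A code of length $n$ carries a message $W$, uniform on $\{1,\dots,M_n\}$ and independent of $\Theta$. It consists of codewords $X_s^n(W)$, relay maps $X_{r,t}=f_t(Y_r^{t-1},\sigma)$ and a decoder $\hat W(Y_d^n,\Theta)$, with $\|X_s^n\|^2\le nP_n$ and $\|X_r^n\|^2\le nP_n$. A code sequence has rate $R$ if $P_n\to1$ and $\liminf_n n^{-1}\log_2M_n\ge R$.
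\end{definition}

Random codes give nothing more, since one can fix the best realization. In particular, the definition covers the unit-variance Gaussian codes of \cite{ARPG}, after a power truncation whose probability vanishes. Let $e_n(\Theta)=\prob(\hat W\ne W\,|\,\Theta)$. Following \cite{ARPG}, we study
\begin{equation}
\bar P_e(R,\lambda)=\inf\ \limsup_{n\to\infty}\Ex[e_n(\Theta)],\qquad
\kappa(R)=\lim_{\lambda\to0}\frac{\bar P_e(R,\lambda)}{\lambda},
\end{equation}
where the infimum is over code sequences of rate $R$.

\subsection{Achievable Bounds on the Error Probability}
\subsubsection{Compress-and-Forward}
Let $X_s,X_r$ be independent $\mathcal{CN}(0,1)$ variables and $\hat Y_r=Y_r+Z_c$, with $Z_c\sim\mathcal{CN}(0,n_c)$ independent of the rest. Put $K_c=K+\mathrm{diag}(n_c,0)$ and $z=(a,b)^T$. The CF rate \cite{CEG,NNC} is $R_{CF}=\min\{R_1,R_2\}$, where
\begin{align}
R_1&=I(X_s,X_r;Y_d)-I(Y_r;\hat Y_r|X_s,X_r,Y_d)=\Cf\Big(\frac{V}{I_d}\Big)-\Cf\Big(\frac{\det K}{n_cI_d}\Big),\label{eq:R1}\\
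R_2&=I(X_s;\hat Y_r,Y_d|X_r)=\Cf\big(z^HK_c^{-1}z\big).\label{eq:R2}
\end{align}
The next lemma is the usual slow-fading form of the noisy network coding theorem, as used in \cite{SWF,HK}.

\begin{Lemma}[Achievability of the OP]\label{lem:ach}
If $n_c$ is a positive measurable function of the relay's CSI, then $\bar P_e(R,\lambda)\le \prob_{\rm out,CF}:=\prob(R_{CF}\le R)$.
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{ap:ach}.
\end{IEEEproof}

\subsubsection{Decode-and-Forward}
With uncorrelated source and relay symbols, the DF protocol of \cite{ARPG} fails if $V<TI_d$, or if the relay and the direct link both fail. Hence
\begin{equation}
\prob_{\rm out,DF}=P_0(\lambda)+\prob\big(|a|^2<TI_r,\ |b|^2<TI_d\le V\big). \label{eq:DF}
\end{equation}
By \cite[Lemma III.1]{ARPG}, correlating the symbols does not lower the slope of this OP.

\section{Outage behavior}\label{sec:outage}
Our main result is the following.

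\begin{Theorem}[Optimal error probability]\label{thm:main}
Let $\alpha>2$, $R>0$ and $r\notin\{o,d\}$. There are constants $c_1,c_2,\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$,
\begin{equation}
c_1\,\lambda^{\frac{2\alpha+2}{\alpha+2}}\ \le\ \bar P_e(R,\lambda)-\kappa^*(R)\,\lambda\ \le\ c_2\,\lambda^{\frac{2\alpha+2}{\alpha+2}}. \label{eq:main}
\end{equation}
In particular, $\kappa(R)$ exists and equals $\kappa^*(R)$. The upper bound is achieved by CF.
\end{Theorem}
\begin{IEEEproof}
The upper bound follows from Theorem \ref{thm:CF} below. The lower bound is proved in Appendix \ref{ap:conv}, using Lemmas \ref{lem:mac} and \ref{lem:two}.
\end{IEEEproof}

\subsection{Compress-and-forward}
\begin{Theorem}[OP of CF]\label{thm:CF}
Let $\theta=(1-\beta)/2$, $0<\eps\le1$, and $n_c=\eps\max\{I_r,I_r^{-\theta}\}$. For $0<\lambda\le1$,
\begin{equation}
\prob_{\rm out,CF}\le P_0(\lambda)+c\,\big(\lambda\eps+\lambda^2\eps^{-\beta}\big). \label{eq:CF}
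\end{equation}
\end{Theorem}
\begin{IEEEproof}
See Appendix \ref{ap:CF}.
\end{IEEEproof}

The term $\lambda\eps$ accounts for one strong interferer whose direction is so close to that of the source that the quantizer cannot separate them. The term $\lambda^2\eps^{-\beta}$ accounts for a second, weaker interferer, on whose description the relay wastes its rate. The two are equal when
\begin{equation}
\eps=\lambda^{1/(1+\beta)},\qquad\text{so that}\qquad \lambda\eps^{-\beta}=\eps,\qquad \lambda\eps=\lambda^{\frac{2\alpha+2}{\alpha+2}}. \label{eq:eps}
\end{equation}
With this choice, (\ref{eq:P0}) and Lemma \ref{lem:ach} give the upper bound in (\ref{eq:main}). For comparison, the one-bit bound of \cite[Theorem III.4]{ARPG} is at least the value of $P_0$ at rate $R+1$, whose slope is $(2+1/T)^\beta\kappa^*(R)$.

A better informed relay does not have to compromise between the two losses.

\begin{Lemma}[CF with an informed relay]\label{lem:informed}
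If the relay also knows $K$ and $V$, there is a choice of $n_c$ for which $\prob_{\rm out,CF}\le\kappa^*(R)\lambda+O(\lambda^2)$.
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{ap:informed}.
\end{IEEEproof}

It follows that the capacity of the channel in state $\Theta$ is below $R$ with probability at most $\kappa^*(R)\lambda+O(\lambda^2)$. So neither the cut-set bound nor its refinements \cite{WO,EGN}, applied state by state, can give the lower bound in (\ref{eq:main}).

\subsection{Lower bounds for arbitrary codes}
Fix a code sequence of rate $R$. Let $Q_n$ be the Gram matrix of the transmitted sequences $X_s^n,X_r^n$, divided by $nP_n$. It is a random positive semidefinite $2\times2$ matrix with diagonal entries at most one. Define
\begin{equation*}
S_n=\frac{\|bX_s^n+gX_r^n\|^2}{nP_n},\qquad p_n(\Theta)=\prob(S_n<TI_d\,|\,\Theta),\qquad \omega_n(\sigma)=\Ex[1-\det Q_n\,|\,\sigma].
\end{equation*}
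The quantity $\omega_n\in[0,1]$ measures how far the inputs are from being uncorrelated and of full power. Since the law of $(W,Y_r^n)$ given $\Theta$ depends only on $\sigma$,
\begin{equation}
Q_n\text{ is conditionally independent of }\Theta\text{ given }\sigma. \label{eq:CI}
\end{equation}
Let $x_1$ be the interferer nearest to $d$, and put
\begin{equation*}
\tau=\frac{\|x_1-d\|^\alpha}{T},\qquad \chi(\tau)=\frac{l_{sd}l_{rd}\,\tau^2}{(1+l_{sd}\tau)^2(1+l_{rd}\tau)^2}.
\end{equation*}

\begin{Lemma}[Multiple-access cut]\label{lem:mac}
For every $\lambda>0$ we have $\Ex[(p_n-e_n)^+]\to0$ as $n\to\infty$, and
\begin{equation}
\Ex[p_n]\ge\kappa^*(R)\lambda-c\lambda^2+\Ex[\omega_n(\sigma)\chi(\tau)]. \label{eq:mac}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{ap:mac}.
\end{IEEEproof}

The first assertion is a sphere-packing strong converse. Conditioning on empirical covariances for this purpose is as in \cite{FT}. The second shows that the relay gains nothing at first order by adapting its power, or its correlation with the source, to its CSI. Together they give $\bar P_e\ge\kappa^*(R)\lambda-c\lambda^2$. To go further we compare two states.

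\begin{Lemma}[Two-state bound]\label{lem:two}
Let two states have the same $(a,g,I_r,\gamma)$, and parameters $(b_j,\nu_j,I_{d,j})$ with $\nu_j>0$, $j=1,2$. Let $Y_j^n$ be the output at the destination in state $j$. Then every code satisfies
\begin{multline}
\frac{I(W;Y_1^n)+I(W;Y_2^n)}{n}\le \Cf\Big(\frac{P_n|a|^2}{I_r}\Big)+\Cf\Big(\frac{P_n|b_1-\gamma a|^2+\nu_1}{\nu_2}\Big)\\
+\log_2\frac{P_n(|b_2|+|g|)^2+I_{d,2}}{I_{d,1}}. \label{eq:two}
\end{multline}
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{ap:two}.
\end{IEEEproof}

Suppose that $|b_1-\gamma a|^2+\nu_1$ is much smaller than $\nu_2$. Then the relay's link is counted only once in (\ref{eq:two}), although two rates are being added. The fine details of $Y_r^n$ that state 1 needs are noise in state 2. The entropy comparison in the proof is of the same kind as the continuity bounds of Polyanskiy and Wu \cite{PW}.

\subsection{Decode-and-forward}
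\begin{Lemma}[DF is strictly suboptimal]\label{lem:DF}
For every $r\notin\{o,d\}$,
\begin{equation}
\lim_{\lambda\to0}\frac{\prob_{\rm out,DF}}{\lambda}-\kappa(R)=\int_{\R^2}\frac{Tl(x,r)}{l_{sr}+Tl(x,r)}\cdot\frac{Tl(x,d)}{l_{sd}+Tl(x,d)}\cdot\frac{l_{rd}}{l_{rd}+Tl(x,d)}\,dx>0. \label{eq:DFgap}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{ap:DF}.
\end{IEEEproof}

As $r\to d$ we have $\kappa(R)\to0$, while by Fatou's lemma the integral stays bounded away from zero. The ratio between the slope of DF and the optimal slope is therefore unbounded.

\section{Numerical Results}\label{sec:num}
For $\alpha=4$, Theorem \ref{thm:main} gives
\begin{equation*}
\kappa(R)=\frac{\pi^2}{2}\sqrt{T}\,\frac{L^2D^2}{L^2+D^2},
\end{equation*}
and the next term has order $\lambda^{5/3}$. The table compares this slope with the bound (\ref{eq:old}) for a relay on the segment from the source to the destination. Both are divided by the slope $CT^\beta D^2$ of direct transmission.

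\begin{center}
\begin{tabular}{l|cccc}
$\|r\|/D$ & $0.25$ & $0.5$ & $0.75$ & $0.9$\\ \hline
Bound (\ref{eq:old}) & $0.4225$ & $0.4500$ & $0.6213$ & $0.8199$\\
Exact value & $0.3600$ & $0.2000$ & $0.0588$ & $0.0099$
\end{tabular}
\end{center}

The simulations in \cite{ARPG}, made at a fixed density, favor DF except near the destination. Our results show that, at every fixed relay position, CF overtakes DF once the density is small enough. They do not locate the crossing point.

\section{Summary and Final Remarks}\label{sec:final}
We have found the slope of the optimal error probability of the full-duplex relay channel in a sparse Poisson network, and the exact order of the second term. CF is optimal in both respects, with a quantizer that depends only on $\lambda$ and on the interference power at the relay. The second term is larger than the cut-set bound predicts, because the relay must choose its resolution without knowing the correlation of the interference. We have not matched the constants $c_1$ and $c_2$ in (\ref{eq:main}), and the exact value of $\bar P_e(R,\lambda)$ at a fixed density remains open.

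\appendices
\section{Proof of Lemma \ref{lem:prelim}}\label{ap:prelim}
By Markov's inequality and (\ref{eq:lap}), $(1-e^{-1})\prob(I>y)\le\Ex[1-e^{-I/y}]\le C\lambda y^{-\beta}$. This proves (\ref{eq:tail}).

Let $t_{ij}=|u_iw_j-u_jw_i|^2\le\|v_i\|^2\|v_j\|^2$. The Cauchy--Binet formula gives $\det K=\sum_{i<j}t_{ij}$, and $\det(\Id+K)\ge1+\|v_i\|^2+\|v_j\|^2+t_{ij}$ for each pair. Hence
\begin{equation*}
\frac{\det K}{\det(\Id+K)}\le\sum_{i<j}\frac{\|v_i\|^2\|v_j\|^2}{(1+\|v_i\|^2)(1+\|v_j\|^2)}\le\sum_{i<j}\min\{1,\|v_i\|^2\}\min\{1,\|v_j\|^2\}.
\end{equation*}
The left side is at most one, which gives the first inequality in (\ref{eq:det}). For the second, use the subadditivity of $t\mapsto t^q$ and the Campbell--Mecke formula \cite{BB}. They give the bound
\begin{equation*}
\frac{\lambda^2}{2}\Big(\int_{\R^2}\Ex\min\{1,\|v_x\|^{2q}\}\,dx\Big)^2,
\end{equation*}
where $v_x=(u_x,w_x)^T$ is the gain vector of an interferer at $x$. The integral is finite because $\alpha q>2$.

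Finally, $V$ is a sum of independent exponential variables with means $l_{sd}$ and $l_{rd}$. So (\ref{eq:lap}) gives
\begin{equation*}
P_0=\frac{\varphi(l_{sd})-\varphi(l_{rd})}{l_{sd}-l_{rd}},\qquad \varphi(\mu)=\mu\big(1-e^{-\lambda C(T/\mu)^\beta}\big),
\end{equation*}
with $P_0=\varphi'(l_{sd})$ if $l_{sd}=l_{rd}$. Uniformly for $\mu$ between $l_{sd}$ and $l_{rd}$, we have $\varphi'(\mu)=(1-\beta)\lambda C(T/\mu)^\beta+O(\lambda^2)$. Averaging over this interval gives (\ref{eq:P0}).

\section{Proof of Lemma \ref{lem:ach}}\label{ap:ach}
We use the random code of \cite[Theorem 1]{NNC} for three nodes. Its average error probability tends to zero at rates below the minimum of the two information expressions in (\ref{eq:R1}) and (\ref{eq:R2}). The channel codebooks depend only on the input distributions. The compression codebook, its rate and the relay's rule depend only on the law of $(X_r,Y_r,\hat Y_r)$, which is determined by $\sigma$ and $n_c$. The rest of the channel law enters only in the decoder. The code therefore respects the CSI constraints.

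Gaussian alphabets and power constraints are handled by the standard discretization \cite{EK}. Let $k$ index increasingly fine discretizations, growing numbers of blocks and shrinking typicality tolerances. The $k$-th ensemble has vanishing error in state $\Theta$ whenever $R<R^{(k)}(\Theta)$, where $\liminf_kR^{(k)}(\Theta)\ge R_{CF}(\Theta)$. Dominated convergence gives $\bar P_e\le\prob(R^{(k)}\le R)$ for each $k$. Letting $k\to\infty$ and applying Fatou's lemma completes the proof.

\section{Proof of Theorem \ref{thm:CF}}\label{ap:CF}
We bound $\prob(R_1\le R)$ and $\prob(R_2\le R)$ separately. Put $m=1+\theta$. Then $n_c=\eps I_r/\min\{1,I_r\}^m$, and $m\beta<(2-\beta)\beta<1$.

\emph{The first rate.} By (\ref{eq:R1}), $R_1\le R$ if and only if
\begin{equation}
V\le TI_d+(1+T)\det K/n_c. \label{eq:R1out}
\end{equation}
The variable $V$ is independent of $K$ and has an exponentially decaying bounded density. Since $\det K=\nu I_r$,
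\begin{equation}
\prob(R_1\le R)-P_0\lesssim\Ex\Big[e^{-cI_d}\min\big\{1,\ \nu\min\{1,I_r\}^m/\eps\big\}\Big]. \label{eq:loss1}
\end{equation}
For any index $i$, choosing $z=w_i/u_i$ in (\ref{eq:nu}) gives
\begin{equation*}
\nu\le J_i:=2\sum_{j\ne i}|w_j|^2+2\,|w_i/u_i|^2\sum_{j\ne i}|u_j|^2.
\end{equation*}
Let $k_i=\min\{1,|u_i|^2\}$. We insert $1=\sum_i|u_i|^2/I_r$ in (\ref{eq:loss1}). Using $\min\{1,y\}\le y^{1/m}$ and $(|u_i|^2/I_r)\min\{1,I_r\}\le k_i$, the right side is at most
\begin{equation}
\Ex\sum_ie^{-c|w_i|^2}\min\big\{1,\ k_i(J_i/\eps)^{1/m}\big\}. \label{eq:loss1b}
\end{equation}
We apply the Campbell--Mecke formula, under which the interferers other than $i$ form an independent copy of the marked process. For a point at $x$ with given gains $(u_x,w_x)$, the bound (\ref{eq:tail}) yields $\prob(J_x>y)\lesssim\lambda(1+|w_x/u_x|^{2\beta})y^{-\beta}$. Since $m\beta<1$,
\begin{equation*}
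\Ex\min\{1,k_x(J_x/\eps)^{1/m}\}=\int_0^1\prob\big(J_x>\eps(t/k_x)^m\big)\,dt\lesssim\lambda\eps^{-\beta}\big(1+|w_x/u_x|^{2\beta}\big)k_x^{m\beta}.
\end{equation*}
Thus (\ref{eq:loss1b}) is at most a constant times
\begin{equation*}
\lambda^2\eps^{-\beta}\int_{\R^2}\Ex\Big[e^{-c|w_x|^2}\big(1+|w_x/u_x|^{2\beta}\big)k_x^{m\beta}\Big]dx.
\end{equation*}
The integrand is bounded, because $k_x^{m\beta}\le\min\{1,|u_x|^{2\beta}\}$. It is also at most
\begin{equation*}
\Ex\big[|u_x|^{2m\beta}+|w_x|^{2\beta}|u_x|^{2(m-1)\beta}\big]=O(\|x\|^{-2m})\qquad(\|x\|\to\infty).
\end{equation*}
As $m>1$, the integral converges, and $\prob(R_1\le R)-P_0\lesssim\lambda^2\eps^{-\beta}$.

\emph{The second rate.} For any fixed $c>0$ and any positive definite $2\times 2$ matrix $A$,
\begin{equation}
\int_{\{z\in\mathbb C^2:\ z^HA^{-1}z\le T\}}e^{-c\|z\|^2}dz\le e^{cT}\int_{\mathbb C^2}e^{-cz^H(\Id+A^{-1})z}dz=e^{cT}\frac{\pi^2}{c^2}\,\frac{\det A}{\det(\Id+A)}. \label{eq:ball}
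\end{equation}
The Gaussian vector $z=(a,b)^T$ is independent of $K_c$. Moreover $\det K_c=\det K+n_cI_d$ and $\det(\Id+K_c)\ge\det(\Id+K)\ge1+I_r+I_d$. Therefore
\begin{equation*}
\prob(R_2\le R)\lesssim\Ex\Big[\frac{\det K}{\det(\Id+K)}\Big]+\Ex\min\Big\{1,\frac{n_cI_d}{1+I_r+I_d}\Big\}.
\end{equation*}
The first term is $O(\lambda^2)$ by (\ref{eq:det}). For the second we use $n_c\le\eps I_r^{-\theta}+\eps I_r$ and
\begin{gather*}
\frac{I_r^{-\theta}I_d}{1+I_r+I_d}\le\sum_i|u_i|^{-2\theta}\min\{1,|w_i|^2\},\\
\frac{I_rI_d}{1+I_r+I_d}\le\sum_i\min\{|u_i|^2,|w_i|^2\}+\sum_{i\ne j}\frac{|u_i|^2|w_j|^2}{1+|u_i|^2+|w_j|^2}.
\end{gather*}
Note that $\min\{1,xy/(1+x+y)\}\le\min\{1,x\}\min\{1,y\}$ for $x,y\ge0$. By the subadditivity of $\min\{1,\cdot\}$ and the Campbell--Mecke formula, the second term is at most
\begin{multline*}
\lambda\eps\,\Gamma(1-\theta)\int\|x-r\|^{\alpha\theta}\min\{1,l(x,d)\}\,dx+\lambda\eps\int\min\{l(x,r),l(x,d)\}\,dx\\
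+\lambda^2\Big(\int\min\{1,\|x\|^{-\alpha}\}\,dx\Big)^2.
\end{multline*}
The integrals are finite because $\alpha\theta<\alpha-2$, $r\ne d$ and $\alpha>2$. Hence $\prob(R_2\le R)\lesssim\lambda\eps+\lambda^2$, and (\ref{eq:CF}) follows.

\section{Proof of Lemma \ref{lem:informed}}\label{ap:informed}
Let $y=V-TI_d$. The event $y\le0$ has probability $P_0$, and on it $n_c$ is arbitrary. If $y>0$, take $n_c=2(1+T)\det K/y$. Then (\ref{eq:R1out}) fails, so $R_1>R$. Writing $\Lambda=\det K/\det(\Id+K)$, we have
\begin{equation*}
\frac{\det K_c}{\det(\Id+K_c)}\le\min\Big\{1,\ \Lambda\Big(1+\frac{2(1+T)I_d}{y}\Big)\Big\}\le\Lambda^q\Big(1+\frac{2(1+T)I_d}{y}\Big)^q.
\end{equation*}
Given $K$, the density of $(z,y)$ is at most a constant times $e^{-c(\|z\|^2+y+TI_d)}$. This is because $|a|^2+|b|^2+|g|^2\ge(\|z\|^2+V)/2$. The matrix $K_c$ depends only on $(K,y)$, so (\ref{eq:ball}) gives
\begin{equation*}
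\prob(y>0,\ R_2\le R)\lesssim\Ex\Big[\Lambda^qe^{-cTI_d}\int_0^\infty e^{-cy}\Big(1+\frac{2(1+T)I_d}{y}\Big)^qdy\Big]\lesssim\Ex[\Lambda^q],
\end{equation*}
where we used $q<1$. We conclude by (\ref{eq:det}) and (\ref{eq:P0}).

\section{Proof of Lemma \ref{lem:mac}}\label{ap:mac}
\emph{Sphere packing.} Fix $\Theta$ and $0<T_1<T_2<T$. Choose $\zeta>0$ with $(1+T_2)e^\zeta<2^R$, and let
\begin{equation*}
F=\big\{\|Z_d^n\|^2\ge n(1-\zeta)I_d,\ \ \|Y_d^n\|^2\le n(1+T_2)I_d\big\}.
\end{equation*}
Write $Z_r^n$ as a multiple of $Z_d^n$ plus an independent sequence $\tilde N^n$. Given $(W,\tilde N^n)$, the output $Y_{d,t}$ equals $Z_{d,t}$ plus a function of $Z_d^{t-1}$. The map $Z_d^n\mapsto Y_d^n$ is then a bijection that preserves Lebesgue measure. Consequently, on $F$ the conditional density of $Y_d^n$ is at most $(\pi I_d)^{-n}e^{-n(1-\zeta)}$. The decoding regions are disjoint, and a ball of squared radius $t$ in $\mathbb C^n$ has volume $(\pi t)^n/n!\le(\pi et/n)^n$. Therefore
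\begin{equation*}
\prob(\hat W=W,\ F\,|\,\Theta)\le\frac{(1+T_2)^ne^{n\zeta}}{M_n}\longrightarrow0.
\end{equation*}
On the other hand,
\begin{equation*}
\frac{\|Y_d^n\|^2}{n}=P_nS_n+\frac{\|Z_d^n\|^2}{n}+\frac2n\,\Re\sum_t(bX_{s,t}+gX_{r,t})Z_{d,t}^*.
\end{equation*}
Since $Z_{d,t}$ is independent of the past and of the inputs at time $t$, the summands are centered and orthogonal. The last term thus has variance $O(1/n)$ for fixed $\Theta$. With the law of large numbers, this gives $\prob(S_n\le T_1I_d,\ F^c\,|\,\Theta)\to0$. By dominated convergence, $\prob(\hat W=W,\ S_n\le T_1I_d)\to0$.

By (\ref{eq:CI}), the pair $(b,g)$ is independent of $(Q_n,I_d)$. Given $(Q_n,I_d)$, the variable $S_n$ has the law of $\mu_1E_1+\mu_2E_2$, where $E_1,E_2$ are independent unit exponentials and $\mu_1,\mu_2$ are the eigenvalues of $\mathrm{diag}(l_{sd},l_{rd})Q_n$. This is a Gamma$(2)$ variable times an independent nonnegative factor. The logarithm of a Gamma$(2)$ variable has density at most $4e^{-2}<1$, so $\prob(T_1I_d<S_n<TI_d)\le\ln(T/T_1)$ for every $n$. Since
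\begin{equation*}
(p_n-e_n)^+\le\prob(\hat W=W,\ S_n<TI_d\,|\,\Theta),
\end{equation*}
letting $n\to\infty$ and then $T_1\to T$ proves the first assertion.

\emph{The nearest interferer.} We have $TI_d\ge T|w_1|^2=|h_{x_1d}|^2/\tau$. By (\ref{eq:CI}), the coefficients $(b,g,h_{x_1d})$ are independent of $(Q_n,\tau)$. Hence
\begin{gather*}
\Ex[p_n]\ge\Ex\,e^{-\tau S_n}=\Ex\Big[\frac{1}{\Delta(Q_n)}\Big],\\
\Delta(Q)=1+\tau(l_{sd}Q_{11}+l_{rd}Q_{22})+\tau^2l_{sd}l_{rd}\det Q.
\end{gather*}
As $Q_{11},Q_{22}\le1$, we have $\Delta(\Id)-\Delta(Q)\ge\tau^2l_{sd}l_{rd}(1-\det Q)\ge0$, and so
\begin{equation*}
\frac1{\Delta(Q)}\ge\frac1{\Delta(\Id)}+\chi(\tau)(1-\det Q).
\end{equation*}
At $Q=Q_n$, the last term has expectation $\Ex[\omega_n(\sigma)\chi(\tau)]$, again by (\ref{eq:CI}). The density of $x_1-d$ is $\lambda e^{-\lambda\pi\|x\|^2}\ge\lambda-\lambda^2\pi\|x\|^2$. By (\ref{eq:kstar}),
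\begin{equation*}
\Ex\Big[\frac1{\Delta(\Id)}\Big]\ge\kappa^*(R)\lambda-\pi\lambda^2\int_{\R^2}\frac{\|x\|^2\,dx}{(1+l_{sd}\|x\|^\alpha/T)(1+l_{rd}\|x\|^\alpha/T)}.
\end{equation*}
The integral is finite because $\alpha>2$. This proves (\ref{eq:mac}).

\section{Proof of Lemma \ref{lem:two}}\label{ap:two}
We omit the superscript $n$. The relay has the same CSI in both states, so we may realize the two channels with the same $W$, $Z_r$, $Y_r$ and $X_r$. The noise at the destination in state $j$ is $\gamma Z_r+N_j$. Here $N_1$ and $N_2$ are white Gaussian sequences with variances $\nu_1$ and $\nu_2$, independent of each other and of $(W,Z_r)$. Put
\begin{equation*}
U=\gamma Y_r+gX_r,\qquad \tilde U=U+N_2,\qquad\text{so that}\qquad Y_j=U+(b_j-\gamma a)X_s+N_j.
\end{equation*}
All differential entropies below are finite, since each variable has finite power and contains independent Gaussian noise.

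First, $U$ is a function of $Y_r$, and $Y_2-\tilde U$ is a function of $W$. By data processing,
\begin{equation}
h(\tilde U)-h(Y_2|W)=I(W;\tilde U)\le I(W;Y_r)\le n\,\Cf(P_n|a|^2/I_r). \label{eq:t1}
\end{equation}
Second, $Y_1-\tilde U=(b_1-\gamma a)X_s+N_1-N_2$, and $N_2$ is independent of $(Y_1,U)$. Therefore
\begin{align}
h(Y_1)-h(\tilde U)&=h(Y_1|\tilde U)-h(\tilde U|Y_1)\le h(Y_1-\tilde U)-h(\tilde U|Y_1,U)\nonumber\\
&\le n\log_2\frac{P_n|b_1-\gamma a|^2+\nu_1+\nu_2}{\nu_2}. \label{eq:t2}
\end{align}
Third, the noise at time $t$ is independent of the inputs at time $t$, so the average power of $Y_2$ is at most $P_n(|b_2|+|g|)^2+I_{d,2}$. Also,
\begin{equation*}
h(Y_1|W)\ge\sum_th\big(Y_{1,t}\,\big|\,W,Z_r^{t-1},N_1^{t-1}\big)=n\log_2(\pi eI_{d,1}).
\end{equation*}
Hence
\begin{equation}
h(Y_2)-h(Y_1|W)\le n\log_2\frac{P_n(|b_2|+|g|)^2+I_{d,2}}{I_{d,1}}. \label{eq:t3}
\end{equation}
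Adding (\ref{eq:t1}), (\ref{eq:t2}) and (\ref{eq:t3}) gives (\ref{eq:two}).

\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{ap:conv}
Let $\eps$ be as in (\ref{eq:eps}), with $\lambda$ small. Define $g_0>0$ by $1+g_0^2=2^{3R/2}$, so that $g_0^2>T$. For a number $0<\eta\le1/4$ to be fixed below, let $\xi=(a,g,I_r,\gamma)$ and
\begin{align*}
G&=\{|a|\le\eta,\ \ |g-g_0|\le\eta,\ \ |I_r-1|\le\eta,\ \ |\gamma-1|\le\eta\}\subset\mathbb C\times\mathbb C\times\R\times\mathbb C,\\
\cA&=\{\xi\in G,\ \ \nu\le\eta\eps,\ \ |b-\gamma a|^2\le\eta\eps\},\\
\cB&=\{\xi\in G,\ \ \eps\le\nu\le\eta,\ \ |b|\le\eta\}.
\end{align*}
The events $\cA$ and $\cB$ are disjoint.

\emph{Step 1: no code serves both $\cA$ and $\cB$.} Take a state $\Theta_1\in\cA$ and a state $\Theta_2\in\cB$ with the same $\xi$. The right side of (\ref{eq:two}) is at most
\begin{equation*}
\Cf\Big(\frac{P_n\eta^2}{1-\eta}\Big)+\Cf\big((P_n+1)\eta\big)+\log_2\frac{P_n(g_0+2\eta)^2+(1+\eta)^3+\eta}{(1-\eta)^3}.
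\end{equation*}
For $P_n=1$ this tends to $3R/2$ as $\eta\to0$. We fix $\eta$, depending only on $R$, so small that this value is below $7R/4$, and that
\begin{equation}
(g_0-\eta)\sqrt{1-\eta}-2\eta-\sqrt\eta>\sqrt{T\big((1+\eta)^3+\eta\big)}. \label{eq:eta}
\end{equation}
Fano's inequality gives $(1-e_n(\Theta_j))\log_2M_n\le I(W;Y_j^n)+1$. So for all large $n$, uniformly over such pairs of states,
\begin{equation}
e_n(\Theta_1)+e_n(\Theta_2)\ge1/5. \label{eq:fifth}
\end{equation}
On $\cA\cup\cB$ we have $|b|\le2\eta+\sqrt\eta$ and $I_d\le(1+\eta)^3+\eta$. If $\det Q_n\ge1-\eta$, then $(Q_n)_{22}\ge1-\eta$. In that case $\sqrt{S_n}\ge|g|\sqrt{1-\eta}-|b|$, and (\ref{eq:eta}) gives $S_n>TI_d$. Markov's inequality and (\ref{eq:CI}) now yield
\begin{equation}
p_n(\Theta)\le\omega_n(\sigma)/\eta\qquad\text{on }\cA\cup\cB. \label{eq:pn}
\end{equation}

\emph{Step 2: both events are likely enough.} Fix a closed disc $B$ of positive radius inside the annulus $\{1\le\|x-d\|\le2\}$, with $r\notin B$. Let $\cH$ be the event that exactly one interferer is within distance $2$ of $d$, and that it lies in $B$. Then $\prob(\cH)=\lambda|B|e^{-4\pi\lambda}\gtrsim\lambda$. We claim that, for small $\lambda$ and every Borel set $E\subset G$,
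\begin{equation}
\prob(\xi\in E,\ \cH)\gtrsim\lambda|E|,\qquad
\prob(\xi\in E,\ \cA)\gtrsim\lambda\eps|E|,\qquad
\prob(\xi\in E,\ \cB)\gtrsim\lambda\eps|E|. \label{eq:mass}
\end{equation}

On $\cH$, write $K=vv^H+K'$. Here $v=(u,w)^T$ belongs to the interferer in $B$, and $K'$ comes from the \emph{outer} interferers, those at distance greater than $2$ from $d$. The outer marked process is independent of $\cH$ and $v$. Condition on $\cH$, on the position of the point in $B$, and on an outer configuration with $\tr K'\le\eta/17$. Then $u$ and $w$ are independent Gaussian variables whose variances lie in a fixed compact subset of $(0,\infty)$, and
\begin{equation*}
I_r=|u|^2+K'_{11},\qquad \gamma=(wu^*+K'_{21})/I_r.
\end{equation*}
If $|I_r-1|\le\eta$, then $|u|^2\in[1/2,5/4]$, an interval on which the density of $|u|^2$ is bounded below. Given such a $u$, the variable $\gamma$ is complex Gaussian, with bounded mean and with variance bounded above and below. So the conditional density of $(I_r,\gamma)$ is bounded below by a positive constant on $\{|I_r-1|\le\eta,\ |\gamma-1|\le\eta\}$. On this set we also have $|w/u|=|\gamma I_r-K'_{21}|/|u|^2\le4$. Choosing $z=w/u$ in (\ref{eq:nu}) and using the Cauchy--Schwarz inequality,
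\begin{equation}
\nu\le17\tr K'. \label{eq:nuup}
\end{equation}

We now use two events for the outer process.
\begin{itemize}
\item The event $\tr K'\le\eta\eps/17$. By (\ref{eq:tail}), its probability is $1-O(\lambda\eps^{-\beta})=1-O(\eps)\ge1/2$. By (\ref{eq:nuup}), it implies $\nu\le\eta\eps$.
\item The event that $\tr K'\le\eta/17$ and some outer interferer $j$ has $|w_j|\ge2\sqrt\eps$ and $|u_j|\le\sqrt\eps/2$. By (\ref{eq:nu}), (\ref{eq:nuup}) and $|\gamma|\le2$, it implies $\eps\le|w_j-\gamma u_j|^2\le\nu\le\eta$. To estimate its probability, consider the annulus $\eps^{-1/\alpha}\le\|x-d\|\le2\eps^{-1/\alpha}$. There both path losses are comparable to $\eps$, so each interferer meets the two gain conditions with probability bounded below. The number that do is Poisson with mean $\gtrsim\lambda\eps^{-\beta}=\eps$. Since $\prob(\tr K'>\eta/17)=O(\lambda)=o(\eps)$, the event has probability $\gtrsim\eps$.
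\end{itemize}
Finally, $a,b,g$ are independent of the interferers, and their densities are bounded below on bounded sets. The condition on $b$ thus has conditional probability $\gtrsim\eps$ in $\cA$ and $\gtrsim1$ in $\cB$. The first outer event gives the first two bounds in (\ref{eq:mass}), and the second outer event gives the third.

\emph{Step 3: conclusion.} Let $\Omega_n=\int_G\omega_n(a,I_r)\,d\xi$. On $\cH$ we have $\chi(\tau)\gtrsim1$, so the first bound in (\ref{eq:mass}) gives
\begin{equation}
\Ex[\omega_n(\sigma)\chi(\tau)]\ge c_3\lambda\,\Omega_n. \label{eq:f1}
\end{equation}
Let $\bar e_{\cA}(\xi)=\Ex[e_n\,|\,\xi,\cA]$ and $\bar e_{\cB}(\xi)=\Ex[e_n\,|\,\xi,\cB]$. By (\ref{eq:mass}), both are defined for Lebesgue-almost every $\xi\in G$. Averaging (\ref{eq:fifth}) gives $\bar e_{\cA}+\bar e_{\cB}\ge1/5$ almost everywhere on $G$, for large $n$. By (\ref{eq:pn}), Jensen's inequality and the last two bounds in (\ref{eq:mass}),
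\begin{align}
\Ex[(e_n-p_n)^+]&\ge c_4\lambda\eps\int_G\Big[\Big(\bar e_{\cA}-\frac{\omega_n}{\eta}\Big)^++\Big(\bar e_{\cB}-\frac{\omega_n}{\eta}\Big)^+\Big]d\xi\nonumber\\
&\ge c_4\lambda\eps\Big(\frac{|G|}{5}-\frac{2\Omega_n}{\eta}\Big). \label{eq:f2}
\end{align}
Now write $e_n=p_n+(e_n-p_n)^+-(p_n-e_n)^+$, and combine Lemma \ref{lem:mac} with (\ref{eq:f1}) and (\ref{eq:f2}). For fixed $\lambda$ and $n\to\infty$,
\begin{equation*}
\Ex[e_n]\ge\kappa^*(R)\lambda-c\lambda^2+\frac{c_4|G|}{5}\,\lambda\eps+\Big(c_3-\frac{2c_4\eps}{\eta}\Big)\lambda\,\Omega_n-o(1).
\end{equation*}
The constants do not depend on the code. For small $\lambda$ the coefficient of $\Omega_n$ is nonnegative, and $\lambda^2=o(\lambda\eps)$. By (\ref{eq:eps}), this proves the lower bound in (\ref{eq:main}), with $c_1=c_4|G|/10$.

\section{Proof of Lemma \ref{lem:DF}}\label{ap:DF}
For $l_{sd}\ne l_{rd}$, the last term of (\ref{eq:DF}) equals
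\begin{equation*}
\frac{l_{rd}}{l_{sd}-l_{rd}}\big[\psi(l_{sd})-\psi(l_{rd})\big],\qquad \psi(\mu)=\Ex\big[(1-e^{-TI_r/l_{sr}})\,e^{-TI_d/\mu}\big].
\end{equation*}
For $l_{sd}=l_{rd}$ it equals $l_{rd}\psi'(l_{rd})$. The joint Laplace transform of the interferences is \cite{BB,ARPG}
\begin{equation*}
\Ex\,e^{-s_1I_d-s_2I_r}=\exp\Big\{-\lambda\int_{\R^2}\Big[1-\frac{1}{(1+s_1l(x,d))(1+s_2l(x,r))}\Big]dx\Big\}.
\end{equation*}
Expanding it in $\lambda$ gives
\begin{equation*}
\psi(\mu)=\lambda\int_{\R^2}\frac{Tl(x,r)}{l_{sr}+Tl(x,r)}\cdot\frac{\mu}{\mu+Tl(x,d)}\,dx+O(\lambda^2).
\end{equation*}
The exponents are smooth in $\mu>0$, so the expansion may be differentiated in $\mu$. Substituting it, and using (\ref{eq:P0}) and Theorem \ref{thm:main}, we obtain (\ref{eq:DFgap}).

\end{document}
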